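\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,microtype,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\sph}{sph}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[The sphericity of complete bipartite graphs]
{The sphericity of $K_{n,n}$ is $\lceil 3n/2\rceil-1$:\\ a signature approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{52C17, 05C62, 05C50}

\begin{abstract}
The sphericity of a graph is the least dimension in which it is the intersection graph of congruent balls.
By work of Maehara, the sphericity of $K_{n,n}$ lies between $n$ and $3n/2$.
We show that it equals $\lceil 3n/2\rceil-1$, and that so does the contact dimension studied by Frankl and Maehara.
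For every $K_{a,b}$, we express both parameters exactly in terms of spherical codes.
The proof combines the signature of a distance matrix with switching.
The same method determines how many vertices two unit simplices must share in a set of diameter $1$.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that $a$ red and $b$ blue points in $\R^d$ are placed so that every red--blue distance is smaller than every distance between two points of the same color. How small can $d$ be?
The answer is the sphericity of the complete bipartite graph $K_{a,b}$.
In general, a \emph{realization} of a graph $G$ in $\R^d$ is a placement of its vertices at distinct points such that two vertices are adjacent exactly when their distance is less than $1$. The \emph{sphericity} $\sph(G)$ is the least $d$ for which a realization exists \cite{Mae84}.
If we ask instead that adjacent vertices be at distance exactly $1$ and nonadjacent vertices at distance more than $1$, then $G$ records which balls touch in a packing of congruent balls, and the least $d$ is the \emph{contact dimension} $\cd(G)$.
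Shrinking such a configuration slightly shows that $\sph(G)\le\cd(G)$.

Maehara proved that $n\le \sph(K_{n,n})<3n/2$, and found $\sph(K_{a,b})$ for $a\le 3$ and $b\le 10$ \cite{Mae86,Mae91}.
Frankl and Maehara showed that $1.286n-1<\cd(K_{n,n})<1.5n$ \cite{FM}.
To our knowledge, the constants in these bounds have not been improved since.
The two parameters reappeared in the complexity theory of the closest pair problem \cite{DKL19}.
Separately, Mori\'c and Pach asked for which $a$, $b$ and $d$ the red--blue configurations above exist, and conjectured that there are none when $a=b=d\ge3$ \cite{MP}.\footnote{The account of earlier work, here and below, is given from memory. No proof depends on it.}

We close both gaps. Let $\rho(a,b)$ be the least $r$ such that $\R^r$ contains $b$ unit vectors whose pairwise inner products are all less than $1/(a+1)$.

\begin{theorem}\label{main}
If $1\le a\le b$ and $b\ge2$, then
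\[
\sph(K_{a,b})=\cd(K_{a,b})=a-1+\rho(a,b).
\]
In particular, $\sph(K_{n,n})=\cd(K_{n,n})=\lceil 3n/2\rceil-1$.
\end{theorem}

Thus every set of $n$ red and $n$ blue points in $\R^d$ has a red--blue distance at least as large as its smallest monochromatic distance if and only if $n>2(d+1)/3$. This contains the conjecture of Mori\'c and Pach.

Our method comes from the work of Dillon, Koizumi, and Luo on mutually touching cylinders \cite{DKL25}, which builds on \cite{Koi}.
They view a signed matrix attached to a configuration as a Gram matrix for an indefinite form, normalize its signs by switching, and exclude a sign pattern by finding a definite subspace larger than the signature allows. A Ramsey argument supplies the pattern.
Our matrix has entries $1-\|p_v-p_w\|^2$ and is a Gram matrix in signature $(d+1,1)$. Distance matrices have been used before to bound sphericity \cite{BL} and, together with the Perron--Frobenius theorem, to study sets of diameter $1$ \cite{Pol}.
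The new point is that switching at all blue vertices gives every off-diagonal entry the same sign. This forces one color class to span a positive definite subspace, and what is left of the other class is a spherical code.

\begin{theorem}\label{reduction}
Let $a,b\ge1$ and $a+b\ge3$. If $K_{a,b}$ has a realization in $\R^d$, then $d\ge a-1+\rho(a,b)$ or $d\ge b-1+\rho(b,a)$.
\end{theorem}

The vectors $\pm e_i$ show that $\rho(a,b)\le\lceil b/2\rceil$.
Rankin proved that at most $2r$ unit vectors in $\R^r$ have pairwise nonpositive inner products \cite{Ran}, and we need his bound to survive a small positive error.
A second switching argument, followed by the pigeonhole principle, provides this.

\begin{theorem}\label{codes}
If $1\le b\le a$, then $\rho(a,b)=\lceil b/2\rceil$.
\end{theorem}

These two results supply the lower bound in Theorem~\ref{main}. The upper bound is the construction of \cite{FM,Mae91}, which we include.

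\begin{proof}[Proof of Theorem~\ref{main}]
Since $a\le b$, Theorem~\ref{codes} gives
\[
b-1+\rho(b,a)=b-1+\lceil a/2\rceil\ge a-1+\lceil b/2\rceil\ge a-1+\rho(a,b).
\]
So both alternatives in Theorem~\ref{reduction} yield $\sph(K_{a,b})\ge a-1+\rho(a,b)$.

Now let $r=\rho(a,b)$, and take unit vectors $\xi_1,\dots,\xi_b\in\R^r$ with pairwise inner products less than $1/(a+1)$.
In $\R^{a-1}\times\R^r$, put the red points at the vertices of a regular simplex with edge length $1$, centered at the origin of the first factor. Their squared norm is $(a-1)/(2a)$.
Put the blue points at $\sqrt{(a+1)/(2a)}\,\xi_j$ in the second factor.
Every red--blue distance is $1$, and the squared distance between two blue points is
\[
\frac{a+1}{a}\bigl(1-\langle\xi_j,\xi_k\rangle\bigr)>1.
\]
Dilate the red points slightly, and contract the blue points so that the red--blue distances remain $1$.
All monochromatic distances now exceed $1$, so $\cd(K_{a,b})\le a-1+r$.
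The last assertion follows from $\rho(n,n)=\lceil n/2\rceil$.
\end{proof}

Sections~\ref{sec:reduction} and~\ref{sec:codes} contain the proofs of Theorems~\ref{reduction} and~\ref{codes}.
In Appendix~\ref{sec:simplices} we apply the same lemmas to pairs of unit simplices in a set of diameter $1$.

\section{Proof of Theorem~\ref{reduction}}\label{sec:reduction}

We write $J$ for the all-ones matrix and $\one$ for the all-ones vector. For a vector $x$ and an index set $X$, we put $x(X)=\sum_{v\in X}x_v$. Inequalities between vectors or matrices are entrywise.
We use the following parts of the Perron--Frobenius theorem, for a symmetric matrix $W\ge0$.
Its largest eigenvalue $\lambda(W)$ equals its spectral radius and has a nonnegative eigenvector.
If the graph of nonzero entries of $W$ is connected, then $\lambda(W)$ is simple and has a positive eigenvector.
If $Wv<v$ for some $v>0$, then $\lambda(W)<1$.

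\begin{lemma}\label{lem:gram}
For points $p_v\in\R^d$, the matrix $S=(1-\|p_v-p_w\|^2)_{v,w}$ has at most $d+1$ positive eigenvalues and at most one negative eigenvalue.
If $\sum_v x_v=0$, then $x^\top Sx=2\|\sum_v x_vp_v\|^2$.
\end{lemma}

\begin{proof}
The bilinear form $\langle p,p'\rangle+st'+ts'$ on triples $(p,s,t)\in\R^d\times\R\times\R$ has signature $(d+1,1)$, and $S$ is the Gram matrix of the vectors $u_v=(\sqrt2\,p_v,\,1,\,\tfrac12-\|p_v\|^2)$.
If $\sum_vx_v=0$, then the middle coordinate of $\sum_vx_vu_v$ vanishes, which gives the formula.
\end{proof}

With the appendix in mind, we allow red--blue distances to equal $1$.
Call a finite set of distinct points, divided into a red class $R$ and a blue class $B$, \emph{admissible} if all monochromatic distances are at least $1$ and all red--blue distances are at most $1$.
\emph{Switching} a symmetric matrix at an index multiplies the corresponding row and column by $-1$; this preserves its signature.
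Let $T$ be the result of switching $S$ at every blue point. For an admissible set,
\[
T=I-W,\qquad W\ge0,\qquad W_{vv}=0,\qquad W_{ij}<1\quad(i\in R,\ j\in B),
\]
and Lemma~\ref{lem:gram} gives
\begin{equation}\label{eq:balanced}
x^\top Tx\ge0\qquad\text{whenever }x(R)=x(B).
\end{equation}
Our first observation is that a negative eigenvalue breaks the symmetry between the colors.

\begin{lemma}\label{lem:bias}
Suppose that $T$ is not positive semidefinite. After exchanging the colors if necessary, every $x\ge0$ with $x^\top Tx\le0$ satisfies $x(R)\le x(B)$.
\end{lemma}

\begin{proof}
Since $\lambda(W)>1$, there is a nonzero $y\ge0$ with $Ty=-\mu y$ and $\mu>0$.
By \eqref{eq:balanced}, $y(R)\ne y(B)$. Name the colors so that $y(R)<y(B)$.
Suppose that $x\ge0$, $x^\top Tx\le0$, and $x(R)>x(B)$.
For some $t>0$, the vector $z=x+ty$ satisfies $z(R)=z(B)$. But
\[
z^\top Tz=x^\top Tx-2t\mu\langle x,y\rangle-t^2\mu\|y\|^2<0,
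\]
contrary to \eqref{eq:balanced}.
\end{proof}

We can now eliminate the red points. Below, $T_R$, $T_B$, $W_R$ and $W_{RB}=W_{BR}^\top$ denote blocks of $T$ and $W$.

\begin{proposition}\label{prop:schur}
Suppose that $T$ is not positive semidefinite, and name the colors as in Lemma~\ref{lem:bias}.
Then $T_R$ is positive definite, and the matrix $C=T_B-W_{BR}T_R^{-1}W_{RB}$ has the following properties.
\begin{enumerate}
\item $T$ is congruent to $T_R\oplus C$. In particular, $C$ has exactly one negative eigenvalue and at most $d+1-|R|$ positive eigenvalues.
\item $C_{jk}\le0$ for $j\ne k$, strictly if all red--blue distances are less than $1$.
\item $0<C_{jj}\le1$ for all $j\in B$.
\item $c^\top Cc\ge-\frac1{|R|}\bigl(\sum_jC_{jj}c_j\bigr)^2$ for every $c\in\R^B$ with $c\ge0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The eigenvector $y$ above shows that $B\neq\emptyset$. Also $R\ne\emptyset$ in our applications, so we assume this.
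If $\lambda(W_R)\ge1$, then a nonnegative eigenvector of $W_R$, extended by zero, contradicts Lemma~\ref{lem:bias}.
Hence $T_R$ is positive definite and $T_R^{-1}=\sum_{m\ge0}W_R^m\ge I$.

For $j\in B$, let $w_j\in[0,1)^R$ be the $j$th column of $W_{RB}$, and put
\[
x_j=T_R^{-1}w_j\ge w_j,\qquad y_j=(x_j,e_j)\in\R^R\times\R^B.
\]
Then $y_j\ge0$, the red coordinates of $Ty_j$ vanish, and
\[
y_j^\top Ty_k=T_{jk}-\langle w_j,x_k\rangle=C_{jk}.
\]
Together with Lemma~\ref{lem:gram}, this proves (1).
For $j\ne k$ we have $C_{jk}\le-\langle w_j,w_k\rangle$, which proves (2).

Next, $C_{jj}=1-\langle w_j,x_j\rangle\le1$.
If $C_{jj}\le0$, then Lemma~\ref{lem:bias}, applied to $y_j$, gives $x_j(R)\le1$.
All entries of $w_j$ are less than $1$, so $\langle w_j,x_j\rangle<1$, a contradiction. This proves (3).
The bound $w_j\le\one$ also gives
\begin{equation}\label{eq:excess}
y_j(B)-y_j(R)=1-x_j(R)\le C_{jj}.
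\end{equation}

For (4), we may assume that $c^\top Cc<0$. Put $u=\sum_jc_jy_j$ and $\eta=u(B)-u(R)$.
Lemma~\ref{lem:bias} and \eqref{eq:excess} show that $0\le\eta\le\sum_jC_{jj}c_j$.
Let $z$ be obtained from $u$ by adding $\eta/|R|$ to each red coordinate, so that $z(R)=z(B)$.
The red coordinates of $Tu$ vanish, so \eqref{eq:balanced} yields
\[
0\le z^\top Tz=c^\top Cc+\frac{\eta^2}{|R|^2}\,\one^\top T_R\one\le c^\top Cc+\frac{\eta^2}{|R|}.\qedhere
\]
\end{proof}

By (3), we may rescale $C$ to the matrix $\widehat C$ with entries $C_{jk}/\sqrt{C_{jj}C_{kk}}$.
It has the same signature as $C$, ones on the diagonal, and nonpositive entries elsewhere. Property (4) becomes
\begin{equation}\label{eq:slack}
c^\top\widehat Cc\ge-\frac1{|R|}\Bigl(\sum_j\sqrt{C_{jj}}\,c_j\Bigr)^2\qquad(c\ge0).
\end{equation}
It remains to remove the negative direction of $\widehat C$ without increasing any entry by much.

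\begin{proof}[Proof of Theorem~\ref{reduction}]
A realization of $K_{a,b}$ is an admissible set in which all red--blue distances are less than $1$. In particular, the graph of nonzero entries of $W$ is connected.

If $T$ is positive semidefinite, then its kernel has dimension at most $1$, so $a+b-1\le d+1$ by Lemma~\ref{lem:gram}.
We may assume that $b\ge2$, and then $d\ge a-1+(b-1)\ge a-1+\rho(a,b)$.

Otherwise, name the colors as in Lemma~\ref{lem:bias}. By the symmetry of the statement, we may assume that $|R|=a$ and $|B|=b$. Put $r=d+1-a$.
Let $c$ minimize $c^\top\widehat Cc$ subject to $c\ge0$ and $c(B)=1$, and call the minimum $-\beta$.
The negative eigenvalue of $\widehat C$ has a nonnegative eigenvector, so $\beta>0$. By \eqref{eq:slack} and $C_{jj}\le1$, we have $\beta\le1/a$.

Moving $c$ toward $e_j$ cannot decrease the form, so $(\widehat Cc)_j\ge-\beta$ for all $j$.
Since $\sum_jc_j(\widehat Cc)_j=-\beta$, equality holds whenever $c_j>0$.
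If $c_j=0$, then $(\widehat Cc)_j\le0$, because the off-diagonal entries of $\widehat C$ are nonpositive.
Therefore the vector $\tau=-\widehat Cc/\sqrt\beta$ satisfies
\[
0\le\tau_j\le\sqrt\beta\qquad(j\in B).
\]

With respect to the form $\widehat C$, the projections of the $e_j$ onto the orthogonal complement of $c$ have Gram matrix $\widehat C+\tau\tau^\top$.
As $c^\top\widehat Cc<0$, Proposition~\ref{prop:schur}(1) shows that the form is positive semidefinite of rank at most $r$ on this complement.
So $\widehat C+\tau\tau^\top$ is the Gram matrix of vectors $\xi_j\in\R^r$, $j\in B$.
They satisfy $\|\xi_j\|^2=1+\tau_j^2$, and for $j\ne k$, Proposition~\ref{prop:schur}(2) gives
\[
\frac{\langle\xi_j,\xi_k\rangle}{\|\xi_j\|\,\|\xi_k\|}
<\frac{\tau_j}{\sqrt{1+\tau_j^2}}\cdot\frac{\tau_k}{\sqrt{1+\tau_k^2}}
\le\frac{\beta}{1+\beta}\le\frac1{a+1}.
\]
Hence $\rho(a,b)\le r=d+1-a$.
\end{proof}

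\section{Proof of Theorem~\ref{codes}}\label{sec:codes}

The next lemma is a known paving result for nonnegative matrices \cite{BHKW}, proved by the local switching argument of Lov\'asz \cite{Lov}. We give the short proof.

\begin{lemma}\label{lem:half}
Let $W\ge0$ be a symmetric $b\times b$ matrix with zero diagonal and $\lambda(W)<2$.
Then $I-W$ has a positive definite principal submatrix of order at least $b/2$.
\end{lemma}

\begin{proof}
The vector $v=(2I-W)^{-1}\one=\frac12\sum_{m\ge0}(W/2)^m\one$ is positive and satisfies $Wv<2v$.
Choose signs $s_i\in\{\pm1\}$ that minimize $\sum_{i,j}s_is_jv_iW_{ij}v_j$.
Switching at a single index $i$ does not decrease this sum, so $\sum_js_is_jW_{ij}v_j\le0$. Equivalently,
\[
\sum_{j:\,s_j=s_i}W_{ij}v_j\le\tfrac12(Wv)_i<v_i .
\]
Thus $\lambda(W_X)<1$ for each of the two sign classes $X$, and one of these classes has at least $b/2$ elements.
\end{proof}

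\begin{proof}[Proof of Theorem~\ref{codes}]
We only need the lower bound.
Let $G$ be the Gram matrix of $b$ unit vectors in $\R^r$ whose pairwise inner products are at most $\alpha$, where $0\le\alpha<1/(a+1)$. Define $W$ by
\begin{equation}\label{eq:code}
G=(1-\alpha)(I-W)+\alpha J.
\end{equation}
Then $W\ge0$ and $W$ has zero diagonal. Since $G$ is positive semidefinite,
\begin{equation}\label{eq:top}
\lambda(W)\le1+\frac{b\alpha}{1-\alpha}<1+\frac ba .
\end{equation}
As $b\le a$, Lemma~\ref{lem:half} gives a set $X$ with $|X|\ge b/2$ such that $I-W_X$ is positive definite.
By \eqref{eq:code}, $G_X$ is positive definite as well, so $r\ge|X|\ge b/2$.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{main} turns the sphericity of every complete bipartite graph into a question about spherical codes.
A closed formula for all $a$ and $b$ is not to be expected: for $a=1$, it asks how many congruent balls can touch another without touching each other.
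The value $a-1+\lceil b/2\rceil$ is not always correct, since the regular pentagon gives $\sph(K_{2,5})=3$.
It is nearly correct in a wide range, however. For $a\le b$,
\[
a-1+\frac b2-\Bigl(\frac ba\Bigr)^3\le\sph(K_{a,b})\le a-1+\Bigl\lceil\frac b2\Bigr\rceil .
\]
The lower bound follows from a trace argument that Balla used for a conjecture of Tiet\"av\"ainen on codes.
Take $W$ as in \eqref{eq:code}, with $r=\rho(a,b)$, and put $s=b/a$ and $\phi(x)=x^3-3x$.
The matrix $I-W$ has at most $r$ positive eigenvalues and at most one negative eigenvalue. So, apart from $\lambda(W)$, at most $r$ eigenvalues of $W$ are less than $1$ and the rest equal $1$.
We have $\phi(1)=-2$ and $\phi\le2$ on $(-\infty,2]$, and \eqref{eq:top} gives $\phi(\lambda(W))\le\phi(1+s)\le4s^3-2$. Therefore
\[
0\le\tr W^3=\tr\phi(W)\le4s^3-2+2r-2(b-1-r),
\]
that is, $r\ge b/2-s^3$.

Theorem~\ref{main} also shows that a graph on $N$ vertices can have sphericity $3N/4-O(1)$.
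We do not know whether any graph requires substantially more.

\appendix

\section{Two unit simplices in a set of diameter $1$}\label{sec:simplices}

Schur conjectured that $N$ points of diameter $1$ in $\R^d$ span at most $N$ regular unit simplices with $d$ vertices.
Mori\'c and Pach reduced this to showing that any two such simplices share at least $d-2$ vertices \cite{MP}, which Kupavskii and Polyanskii proved \cite{KP}.
For simplices with $k$ and $\ell\le k$ vertices, the conjectured generalization is that they share at least $k+2\ell-2d-2$ vertices (see \cite{Pol}).
We find the exact answer. It agrees with the conjecture when $k\ge d-2$, but it can be smaller otherwise, for instance when $k=\ell=9$ and $d=12$.

\begin{theorem}
Let $1\le\ell\le k\le d+1$. Among all pairs of regular unit simplices in $\R^d$ with $k$ and $\ell$ vertices whose union has diameter at most $1$, the least number of common vertices is
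\[
t_0=\max\bigl\{0,\ \min\{k+2\ell-2d-2,\ 2k+2\ell-3d\}\bigr\}.
\]
\end{theorem}

\begin{proof}
Suppose that there are $t$ common vertices, and so $n=k+\ell-t$ points in all.
Color the remaining vertices red or blue according to their simplex. These form an admissible set with $T_R=I$ and $T_B=I$.
The matrix $S$ of all $n$ points is obtained from $T\oplus I_t$ by switching.

\medskip
\noindent\textbf{Case 1: $T$ is not positive semidefinite.}
Then both colors occur. Name them as in Lemma~\ref{lem:bias}, and let $r$ be the number of positive eigenvalues of $C=I-W_{BR}W_{RB}$. We claim that $r\ge|B|/2$.
Since $W_{RB}$ has rank at most $|R|$, we have $r\ge|B|-|R|$, and this proves the claim if $r>|R|$.
Suppose that $r\le|R|$. The eigenvalues of $C$ are at most $1$ and one of them is negative, so $\tr C<r\le|R|$.
Apply \eqref{eq:slack} and the Cauchy--Schwarz inequality to a nonnegative eigenvector of $I-\widehat C$ for its largest eigenvalue. This gives
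\[
\lambda(I-\widehat C)\le1+\frac{\tr C}{|R|}<2,
\]
and the claim follows from Lemma~\ref{lem:half}. Counting the positive eigenvalues of $S$, we get
\[
d+1\ge t+|R|+\frac{|B|}2\ge t+(\ell-t)+\frac{k-t}2,
\]
that is, $t\ge k+2\ell-2d-2$.

\medskip
\noindent\textbf{Case 2: $T$ is positive semidefinite.}
Split $T$ into blocks along the components of the graph of $W$, and let $m$ be the number of singular blocks.
The kernel of each singular block is spanned by a positive vector, so $S$ has rank $n-m$.
Since the entries of $W$ are less than $1$, each singular block has at least three points, and it contains both colors.

Suppose that one of these kernel vectors has $x(R)\ne x(B)$. Then $S$ has a kernel vector outside $\one^\perp$, so its rank equals the rank of its form on $\one^\perp$. This is at most $d$ by Lemma~\ref{lem:gram}.
Together with $3m\le k+\ell-2t$, this gives $t\ge2k+2\ell-3d$.

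Otherwise, each singular block has at least two points of each color. Indeed, if $i$ were the only point of its color, then $x_i=\sum_jW_{ij}x_j<\sum_{j\ne i}x_j$, so that $x(R)\ne x(B)$.
Hence $2m\le k-t$, and $n-m\le d+1$ gives $t\ge k+2\ell-2d-2$.

\medskip
\noindent\textbf{Sharpness.}
Take $t=t_0$, which is at most $\ell$, and put $n=k+\ell-t$ and $m=n-1-d$.
We need $t$ common vertices, $k-t$ blue points, and $\ell-t$ red points.
A point at distance $1$ from all the others can play any of these three roles, so if $m\le0$, we use a regular simplex with $n$ vertices.
Suppose that $m\ge1$. We have $m\le\ell-t$ because $k\le d+1$, and the definition of $t_0$ gives $2m\le k-t$ or $3(m+1)\le k+\ell-2t$.

First let $2m\le k-t$. We adapt an example from \cite{KP}.
Start with the points $e_v/\sqrt2$ for $1\le v\le d+1$, and color the first $2m$ of them blue.
For $1\le i\le m$, let $w_i\in\R^{d+1}$ have entries $\varepsilon+1/\sqrt2$ in positions $2i-1$ and $2i$, entries $\varepsilon$ in the other positions up to $2m$, and zeros elsewhere.
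Choose $\varepsilon$ so that
\[
(d+1)\bigl(2\sqrt2\,\varepsilon+2m\varepsilon^2\bigr)=\bigl(\sqrt2-1+2m\varepsilon\bigr)^2 .
\]
The left side is smaller at $\varepsilon=0$. Since $d+1\ge2m$, it is at least as large at $\varepsilon=(\sqrt2-1)^2/(4m)$. So there is a solution with $0<\varepsilon<1/20$.
Put $\delta=(1-\sqrt2-2m\varepsilon)/(d+1)$, and add the red points $z_i=(w_i+\delta\one)/\sqrt2$.
They lie in the affine hull of the points $e_v/\sqrt2$, which has dimension $d$, and they are at mutual distance $1$.
The choice of $\varepsilon$ says that $\|w_i+\delta\one\|^2=1+2\delta$, so
\[
\|z_i-e_v/\sqrt2\|^2=1-(w_i)_v\in(0,1].
\]
The uncolored points are at distance $1$ from all the others, as required.

Finally, let $2m>k-t$ and $3(m+1)\le k+\ell-2t$.
In each of $m+1$ mutually orthogonal planes, with orthonormal basis $e,e'$, take the three points $e/\sqrt2$, $e'/\sqrt2$ and $(e+e')/2$.
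Give the first two points one color and the third point the other.
Make red the majority color in exactly $y=2(m+1)-(k-t)$ of the planes; our assumptions give $0<y\le m+1$.
This uses $k-t$ blue points and $3(m+1)-(k-t)\le\ell-t$ red points.
Place the remaining $n-3(m+1)$ points on further orthogonal axes, at distance $1/\sqrt2$ from the origin.
The configuration lies in dimension $n-(m+1)=d$. All of its distances equal $1$, except for the red--blue distances within a plane, which are smaller.
\end{proof}

\end{document}
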